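\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\Nd}{{N_\bullet}}
\newcommand{\Ju}{{\underline{J}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\quot}{\mathrm{quot}}
\newcommand{\core}{\mathrm{core}}

\newtheorem*{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A kernel identity for wreath Macdonald operators}
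\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Orr, Shimozono and Wen that the wreath Macdonald $P$-polynomials are eigenfunctions of the wreath Macdonald operators and their duals. We factor the operators into splits, merges and $q$-shifts, and check a kernel identity one factor at a time. The argument treats all orders together and holds for any number of colors.
\end{abstract}

\maketitle

\section{Introduction}

The Macdonald polynomials $P_\la[X_N;q,t]$ in the variables $X_N=\{x_1,\dots,x_N\}$ satisfy
\[
t^{\binom n2}\sum_{\substack{J\subset\{1,\dots,N\}\\|J|=n}}\Bigg(\prod_{\substack{i\in J\\ j\notin J}}\frac{tx_i-x_j}{x_i-x_j}\Bigg)\prod_{i\in J}T_{q,x_i}\,P_\la
=e_n(q^{\la_1}t^{N-1},\dots,q^{\la_N})\,P_\la,
\]
where $T_{q,x_i}$ multiplies $x_i$ by $q$. Macdonald's proof \cite[VI.3--4]{Mac} has two ingredients. The operator is triangular for the dominance order, and it can be moved from one set of variables of the Cauchy kernel to the other.

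Haiman's \emph{wreath} Macdonald polynomials \cite{H} depend on an integer $r\ge1$. Their variables are divided into sets $X^{(i)}_{\Nd}=\{x^{(i)}_1,\dots,x^{(i)}_{N_i}\}$, one for each \emph{color} $i\in I=\Z/r\Z$, and they are symmetric within each color. Write $X_\Nd$ for the set of all these variables and $N=\sum_iN_i$. Orr, Shimozono and Wen \cite{OSW} found explicit operators $D_{p,n}$ and $D^*_{p,n}$, indexed by a color $p$ and an order $n$, which generalize those of Macdonald. We recall them in \ref{Cyclic}. Our aim is a short proof of the main theorem of \cite{OSW}.

\begin{ithm}[see Theorem~\ref{Main}]
Let $r\ge1$. If $\ell(\la)\le N$ and the $r$-core of $\la$ is compatible with $\Nd$, then for all $p\in I$ and $n\ge1$,
\[
D_{p,n}(X_\Nd;q,t)\,P_\la[X_\Nd;q,t]
=e_n\Bigg[\sum_{\substack{1\le b\le N\\ b-\la_b\equiv p+1 \bmod r}}q^{\la_b}t^{N-b}\Bigg]P_\la[X_\Nd;q,t].
\]
The same equation holds for $D^*_{p,n}(X_\Nd;q,t)$, with $q$ and $t$ inverted in the eigenvalue.
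\end{ithm}

\noindent Here $e_n[\,\cdot\,]$ is the elementary symmetric function of the monomials in the sum.

\subsection{Factorization}
We show that Macdonald's two ingredients are available in the wreath setting. Up to a constant, $D_{p,n}$ is the following composition: split $n$ variables off from color $p$, carry each of them once around the cycle of colors, and merge them back. A variable passes from one color to the next by a $q$-shift, and it passes the variables of a given color by a combination of splits and merges. Each of these steps can be moved across a Cauchy kernel, by an inspection of factors for the shift and by one rational function identity for splits and merges. The reversed composition is $D_{p,n}^*(X_\Nd;q^{-1},t^{-1})$.

Triangularity comes from a leading term computation, once each variable is written as an $r$-th power. The kernel identity converts it into a second, opposite triangularity, and these two match the two conditions that define $P_\la$. We use only the abacus description of cores and quotients, and the bialternant and Cauchy formulas for Schur functions.

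\subsection{Earlier work}
The first order dual operators were announced in \cite{OS}. The only previous proof of the theorem that we know is the one in \cite{OSW}. It rests on Wen's diagonalization theorem for the quantum toroidal algebra \cite{Wen}, Negu\c{t}'s shuffle realization \cite{Neg} and Tsymbaliuk's isomorphism \cite{T}, and then evaluates an $nr$-fold contour integral. It requires $r\ge3$. The case $r=2$ was checked experimentally in \cite{OSW}, and the corresponding eigenoperator formulas are stated as an expectation in \cite{RW}.

Several of our ideas are borrowed. The overall plan is Macdonald's. The closest precedent for Section~\ref{Kernels} is the work of Mimachi and Noumi \cite[Lemma 2.4]{MN}, who move the generators of the affine Hecke algebra across a kernel for nonsymmetric Macdonald polynomials. When all our blocks have size one, our kernel is theirs with parameters $(q^r,t/q)$, up to a rescaling of variables. Splits and merges are familiar from affine $q$-Schur algebras \cite{MS}, and writing a crossing in terms of them is standard in the calculus of webs \cite{CKM}. Our choice of variables was suggested by the construction of Fock space eigenbases from nonsymmetric Macdonald polynomials in \cite{TU,Nag}. Wreath analogues of the Macdonald pairing and Cauchy kernel appear in \cite{Wen2,RW2}. Our contribution is the factorization of the operators of \cite{OSW} and the proof that results from it. No theorem from the papers named in this subsection is used below.

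\subsection{Outline}
Section~\ref{Wreath} recalls the wreath Macdonald functions. Section~\ref{Kernels} defines the elementary operators and moves them across the kernel. Section~\ref{Difference} factors the wreath Macdonald operators, proves their triangularity, and deduces the theorem.

\section{Wreath Macdonald functions}\label{Wreath}

Let $\K=\Q(q,t)$ and $\tau=t/q$. A bar denotes the involution $(q,t)\mapsto(q^{-1},t^{-1})$. When a color appears in an inequality or an exponent, we take its representative in $\{0,\dots,r-1\}$.

\subsection{Cores and quotients}
For a partition $\la$, let $\mathcal B(\la)=\{b-1-\la_b:b\ge1\}\subset\Z$. The \emph{color of row} $b$ is the class of $b-1-\la_b$ in $I$. For $0\le i<r$, there are a unique integer $c_i$ and a unique partition $\la^{(i)}$ such that
\begin{equation}\label{Runner}
\{j\in\Z:rj+i\in\mathcal B(\la)\}=\{c_i+k-1-\la^{(i)}_k:k\ge1\}.
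\end{equation}
The $r$-quotient of $\la$ is $\quot(\la)=(\la^{(i)})_{i\in I}$. The integers $c_i$ have sum zero, and they determine and are determined by the $r$-core $\core(\la)$. The map $\quot$ is a bijection from the partitions with a given core to the $I$-tuples of partitions, and $|\la|=|\core(\la)|+r|\quot(\la)|$; see \cite[I.1, Ex.~8]{Mac}. These conventions agree with \cite{OSW}.

\emph{From now on we fix an $r$-core, and all partitions $\la,\mu,\nu$ have this core.} We write $\le$ for the dominance order, which compares only partitions of the same size.

\subsection{Symmetric functions}
Let $\Lambda^I$ be the $\K$-algebra of functions symmetric in each of the infinite alphabets $X^{(i)}$, $i\in I$. It has the basis
\[
s_\la:=\prod_{i\in I}s_{\la^{(i)}}[X^{(i)}].
\]
Let $\cP_a$ be the algebra endomorphism given by $p_k[X^{(i)}]\mapsto p_k[X^{(i)}]-a^kp_k[X^{(i-1)}]$. We need a second basis,
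\[
\tilde s_\la:=\cP_t\cP_q^{-1}(s_\la).
\]
Inverting a circulant matrix gives
\begin{equation}\label{Pleth}
\cP_t\cP_q^{-1}\big(p_k[X^{(i)}]\big)=p_k[X^{(i)}]+\frac{1-\tau^k}{1-q^{rk}}\sum_{j=1}^rq^{jk}p_k[X^{(i-j)}].
\end{equation}

\subsection{Wreath Macdonald functions}
Haiman's function $H_\la[X^\bullet;q,t]$ is determined up to a scalar by
\[
\cP_qH_\la\in\K^\times s_\la+\sum_{\nu>\la}\K s_\nu,\qquad
\cP_{t^{-1}}H_\la\in\K^\times s_\la+\sum_{\nu<\la}\K s_\nu .
\]
By definition, $P_\la[X^\bullet;q,t^{-1}]$ is the multiple of $\cP_{t^{-1}}H_\la$ in which $s_\la$ has coefficient $1$. After inverting $t$, we see that $P_\la=P_\la[X^\bullet;q,t]$ satisfies
\begin{equation}\label{PDef}
P_\la\in s_\la+\sum_{\nu<\la}\K s_\nu,\qquad P_\la\in\K^\times\tilde s_\la+\sum_{\nu>\la}\K\tilde s_\nu .
\end{equation}
We use no other property of $P_\la$.

\subsection{Finitization}
Fix $\Nd\in\Z_{\ge0}^I$ \emph{compatible} with the core, meaning that $N_i-N_{i-1}=c_{i-1}-c_i$ for all $i$. Equivalently, $N_i+c_i=N/r$ for all $i$. Let $\Lambda^I_\Nd$ be the ring of color-symmetric polynomials in $X_\Nd$, and let $f\mapsto f[X_\Nd]$ be the projection $\Lambda^I\to\Lambda^I_\Nd$. Let $\Y_N$ be the set of partitions with our fixed core and at most $N$ rows.

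\begin{lem}\label{Abacus}
\begin{enumerate}
\item The $s_\la[X_\Nd]$ with $\la\in\Y_N$ are a basis of $\Lambda^I_\Nd$, and the other $s_\la[X_\Nd]$ vanish.
\item If $\la\in\Y_N$, then exactly $N_i$ of the rows $1,\dots,N$ have color $i$. The values of $\la_b+N-b$ on these rows are
\[
r(\la^{(i)}_k+N_i-k)+r-1-i,\qquad 1\le k\le N_i.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\ell(\la)\le N$ if and only if $\mathcal B(\la)$ contains every integer $\ge N$. This holds if and only if each set \eqref{Runner} contains every integer $\ge N/r=c_i+N_i$, that is, $\ell(\la^{(i)})\le N_i$ for all $i$. This proves (1). In that case, the elements of $\mathcal B(\la)$ below $N$ come from the rows $b\le N$, and in \eqref{Runner} they correspond to $k\le N_i$. Subtracting them from $N-1$ gives (2).
\end{proof}

\begin{lem}\label{Transverse}
For $\la\in\Y_N$, the span of $\{s_\nu[X_\Nd]:\nu<\la\}$ and the span of $\{\tilde s_\nu[X_\Nd]:\nu\ge\la\}$ meet only in $0$.
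\end{lem}

\begin{proof}
Every $\mu\ge\la$ lies in $\Y_N$. For $\mu,\nu\ge\la$, consider the coefficient of $s_\mu$ in $\tilde s_\nu$. By \eqref{Pleth}, these coefficients form a square matrix over $\Q(q)[t]$ which is the identity at $t=q$. The matrix is therefore invertible over $\K$. So every nonzero element of the second span involves some $s_\mu[X_\Nd]$ with $\mu\ge\la$.
\end{proof}

\section{Kernel functions}\label{Kernels}

\subsection{Arrangements}
An \emph{arrangement} $\ba$ assigns to each color an ordered finite list of \emph{blocks}, each having a size $\ge0$. Give each block $A$ a set of variables $X_A$ of that size. Let $\Pol_\ba$ be the space of polynomials over $\K$ in all these variables which are symmetric in each $X_A$. The \emph{basic} arrangement has a single block of size $N_i$ in each color $i$, and its space is $\Lambda^I_\Nd$.

For distinct blocks $A,A'$, define $d(A,A')\in\{0,\dots,r\}$ as follows. If their colors $i,i'$ differ, then $d(A,A')\equiv i'-i \bmod r$. If their colors agree, then $d(A,A')=0$ when $A$ precedes $A'$, and $d(A,A')=r$ otherwise. In all cases $d(A,A')+d(A',A)=r$.

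\subsection{The kernel}
Define formal power series
\[
g_j(\xi)=\exp\Bigg(\sum_{k>0}\frac{(1-\tau^k)q^{jk}}{1-q^{rk}}\,\frac{\xi^k}{k}\Bigg),\qquad h(\xi)=\frac{g_r(\xi)}{1-\xi}.
\]
Comparing logarithms, we find
\begin{gather}
\label{gRel} g_j(q\xi)=g_{j+1}(\xi),\qquad g_0(\xi)=(1-\tau\xi)h(\xi),\qquad g_r(\xi)=(1-\xi)h(\xi),\\
\label{gBar} \overline{g_j}(\xi)=g_{r-j}(\xi/\tau),\qquad \overline h(\xi)=h(\xi/\tau).
\end{gather}
Give each block $A$ a second set of variables $Y_A$ of the same size, and set
\[
K_\ba=\prod_A\ \prod_{x\in X_A,\,y\in Y_A}h(xy)\ \cdot\prod_{A\ne A'}\ \prod_{x\in X_A,\,y\in Y_{A'}}g_{d(A,A')}(xy).
\]
Write $\Pi=\Pi(X_\Nd;Y_\Nd)$ for the kernel of the basic arrangement.

\begin{lem}\label{Cauchy}
We have $\Pi=\sum_{\nu\in\Y_N}\tilde s_\nu[X_\Nd]\,s_\nu[Y_\Nd]$ and $\overline\Pi(X_\Nd;Y_\Nd)=\Pi(Y_\Nd;\tau^{-1}X_\Nd)$.
\end{lem}

\begin{proof}
The Cauchy formula \cite[(I.4.3)]{Mac}, applied in each color, reads
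\[
\sum_\nu s_\nu[X^\bullet]s_\nu[Y^\bullet]=\exp\sum_{i\in I}\sum_{k>0}\frac{p_k[X^{(i)}]\,p_k[Y^{(i)}]}{k}.
\]
Apply \eqref{Pleth} in the $X$ variables and project to finitely many variables. This gives the first identity. The second follows from \eqref{gBar}.
\end{proof}

All maps below are linear and homogeneous, so they act on the kernels degree by degree. A subscript $x$ or $y$ indicates the variables on which they act. We say that $L:\Pol_\ba\to\Pol_\bb$ is \emph{dual} to $L':\Pol_\bb\to\Pol_\ba$, and write $L\sim L'$, if
\[
L_xK_\ba=L'_yK_\bb .
\]
Duality is preserved by linear combinations. Since operators in $x$ commute with operators in $y$, it reverses compositions:
\begin{equation}\label{Reverse}
L_1\sim L_1'\ \text{ and }\ L_2\sim L_2'\quad\Longrightarrow\quad L_2L_1\sim L_1'L_2'.
\end{equation}

\subsection{Shifts}
Let $S_z$ be the substitution $z\mapsto qz$.

\begin{lem}\label{Shift}
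Suppose that the first block of color $i+1$ in $\ba$ is a singleton $\{z\}$. Let $\bb$ be obtained by moving it to the last position of color $i$. Then $S_z:\Pol_\ba\to\Pol_\bb$ is dual to $S_z:\Pol_\bb\to\Pol_\ba$.
\end{lem}

\begin{proof}
Call the singleton $A$, and let $\zeta$ be its $y$-variable. For every other block $A'$, passing from $\ba$ to $\bb$ raises $d(A,A')$ by one and lowers $d(A',A)$ by one. Since $g_j(q\xi)=g_{j+1}(\xi)$, the products $K_\ba|_{z\mapsto qz}$ and $K_\bb|_{\zeta\mapsto q\zeta}$ agree factor by factor.
\end{proof}

\subsection{Splits and merges}
Let $\bb$ be obtained from $\ba$ by cutting one block $X$ into consecutive blocks $X_1,\dots,X_k$ of the same color. Write $x\prec x'$ if $x\in X_a$ and $x'\in X_b$ with $a<b$. The \emph{split} $\ms^+:\Pol_\ba\to\Pol_\bb$ and the \emph{merge} $\mm^+:\Pol_\bb\to\Pol_\ba$ are
\[
\ms^+F=F(X_1\cup\dots\cup X_k)\prod_{x\prec x'}(\tau x-x'),\qquad
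\mm^+F=\sum_{X=X_1\sqcup\dots\sqcup X_k}\frac{F(X_1,\dots,X_k)}{\prod_{x\prec x'}(x'-x)}.
\]
The sum runs over ordered decompositions with the prescribed sizes, and the other blocks are suppressed. The merge is a polynomial, because its product with the Vandermonde determinant $\Delta(X)$ is an antisymmetric polynomial. Define $\ms^-$ and $\mm^-$ by the same formulas with $\prec$ reversed.

\begin{lem}\label{SplitMerge}
We have $\mm^+\sim\ms^-$ and $\ms^+\sim\mm^-$.
\end{lem}

\begin{proof}
By \eqref{gRel}, $K_\bb=K_\ba\,\Phi$, where
\[
\Phi=\prod_{a<b}\Bigg(\prod_{x\in X_a,\,y\in Y_b}(1-\tau xy)\prod_{x\in X_b,\,y\in Y_a}(1-xy)\Bigg).
\]
As $K_\ba$ is symmetric in $X$, the first claim amounts to
\begin{equation}\label{Key}
\mm^+_x\Phi=\prod_{y\prec y'}(\tau y'-y).
\end{equation}
The left side is a polynomial in $X$. In each of its summands, a variable of $X_a$ has degree $|X|-|X_a|$ in both the numerator and the denominator. Hence this polynomial does not depend on $X$, and we may evaluate it at $X=\{y^{-1}:y\in Y_1\cup\dots\cup Y_k\}$. A summand then vanishes if $y^{-1}\in X_b$ for some $y\in Y_a$ with $a<b$. The only surviving summand has $X_a=\{y^{-1}:y\in Y_a\}$ for every $a$. Its value is
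\[
\prod_{y\prec y'}\frac{(1-\tau y'/y)(1-y/y')}{1/y'-1/y}=\prod_{y\prec y'}(\tau y'-y),
\]
which proves \eqref{Key}. Finally, $\Phi$ is unchanged if we exchange $x$ with $y$ and reverse the order of the $k$ blocks. This turns \eqref{Key} into $\mm^-_y\Phi=\prod_{x\prec x'}(\tau x-x')$, which gives the second claim.
\end{proof}

\subsection{Crossings}
For a set of variables $X$, a further variable $z$ and $\epsilon\in\K$, define the \emph{crossing}
\begin{equation}\label{RDef}
R^\epsilon_{z,X}=\prod_{x\in X}\frac{\tau z-x}{z-x}+\sum_{x\in X}\left(\frac{\tau z-x}{x-z}+\epsilon\right)\Bigg(\prod_{x'\in X\setminus\{x\}}\frac{\tau z-x'}{x-x'}\Bigg)(z\;x),
\end{equation}
where $(z\;x)$ exchanges the variables $z$ and $x$. We will use two values of $\epsilon$, for which
\begin{equation}\label{TwoEps}
\frac{\tau z-x}{x-z}+1=\frac{(\tau-1)z}{x-z},\qquad \frac{\tau z-x}{x-z}+\tau=\frac{(\tau-1)x}{x-z}.
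\end{equation}
In particular, $R^\tau_{z,X}=z^{-1}R^1_{z,X}\,z$.

\begin{lem}\label{Crossing}
Suppose that $X,\{z\}$ are consecutive blocks of one color in $\ba$, in this order. Let $\bb$ be obtained by interchanging them. Then $R^\epsilon_{z,X}$ defines maps $\Pol_\ba\to\Pol_\bb$ and $\Pol_\bb\to\Pol_\ba$, and the first is dual to the second.
\end{lem}

\begin{proof}
Let $M=|X|$. If $M=0$, the crossing is the identity and $K_\ba=K_\bb$. Otherwise, record only the sizes of the blocks involved, and consider the two routes
\[
(M,1)\xrightarrow{\ \mm^+\ }(M+1)\xrightarrow{\ \ms^+\ }(1,M),\qquad
(M,1)\xrightarrow{\ \ms^+\ }(1,M-1,1)\xrightarrow{\ \mm^+\ }(1,M).
\]
In the second route, the intermediate blocks are $\{z\}$, $X\setminus\{x\}$, $\{x\}$, where $x$ is the summation index of the merge. The definitions give
\begin{align*}
\ms^+\mm^+F&=\prod_{x\in X}(\tau z-x)\cdot\Bigg(\frac{F}{\prod_{x\in X}(z-x)}+\sum_{x\in X}\frac{(z\;x)F}{(x-z)\prod_{x'\ne x}(x-x')}\Bigg),\\
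\mm^+\ms^+F&=\sum_{x\in X}\Bigg(\prod_{x'\ne x}\frac{\tau z-x'}{x-x'}\Bigg)(z\;x)F.
\end{align*}
Thus $R^\epsilon_{z,X}=\ms^+\mm^++\epsilon\,\mm^+\ms^+$ on $\Pol_\ba$. Reversing the order of the blocks, the same computation gives $R^\epsilon_{z,X}=\ms^-\mm^-+\epsilon\,\mm^-\ms^-$ on $\Pol_\bb$, where the two routes are now traveled backwards. Lemma~\ref{SplitMerge} and \eqref{Reverse} finish the proof.
\end{proof}

\section{Difference operators}\label{Difference}

From here on, $X^{(i)}$ means the finite set $X^{(i)}_\Nd$, and we abbreviate $s_\la[X_\Nd]$ and $\tilde s_\la[X_\Nd]$ to $s_\la$ and $\tilde s_\la$. Fix $p\in I$ and $n\ge1$. If $n>N_p$, then the operators below are empty sums and the eigenvalues vanish by Lemma~\ref{Abacus}. So we assume $n\le N_p$.

\subsection{Cyclic-shift operators}\label{Cyclic}
A \emph{shift pattern} is a subset $\Ju\subset X_\Nd$ with at most one variable of each color. Let $J\subset I$ be its set of colors. We always require $p\in J$. For each sign $\pm$, define
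\[
w_i^\pm=\begin{cases}\text{the variable of color $i$ in $\Ju$}&\text{if }i\in J,\\ q\,w^\pm_{i\mp1}&\text{if }i\notin J,\end{cases}
\qquad\quad \rho^+=\frac{w^+_{r-1}}{w^+_p},\qquad \rho^-=\frac{w^-_{p+1}}{w^-_0}.
\]
Let $T^\pm_\Ju$ be the substitution which sends $w_i^\pm$ to $qw^\pm_{i\mp1}$ for each $i\in J$ and fixes the variables outside $\Ju$. Put
\begin{equation}\label{CDef}
C^\pm_\Ju=\rho^\pm\Bigg(\prod_{i\ne p}\ \prod_{x\in X^{(i)}\setminus\Ju}\frac{tw^\pm_{i\mp1}-x}{w^\pm_i-x}\Bigg)\prod_{i\in J\setminus\{p\}}\frac{(t-q)w^\pm_{i\mp1}}{w^\pm_i-qw^\pm_{i\mp1}},
\qquad
\gamma_n=(-1)^{\binom n2}\prod_{k=1}^n\frac{1-\tau^{-1}}{1-\tau^{-k}}.
\end{equation}
Now define
\begin{equation}\label{DDef}
D^\pm_{p,n}=\gamma_n\sum_{\bz}\ \overset{\curvearrowright}{\prod_{a=1}^n}\Bigg\{\sum_{\Ju\ni z_a}
\frac{\prod_{x\in X^{(p)}\setminus\{z_a,\dots,z_n\}}(tw^\pm_{p\mp1}-x)}{\prod_{x\in X^{(p)}\setminus\{z_1,\dots,z_a\}}(z_a-x)}\;C^\pm_\Ju\,T^\pm_\Ju\Bigg\}.
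\end{equation}
Here $\bz=(z_1,\dots,z_n)$ runs over tuples of distinct variables of color $p$, and the factors are composed from left to right in increasing order of $a$. The \emph{wreath Macdonald operators} of \cite[\S5.3]{OSW} are
\begin{equation}\label{OSWOps}
D_{p,n}(X_\Nd;q,t)=D^+_{p,n},\qquad D^*_{p,n}(X_\Nd;q,t)=\overline{D^-_{p,n}}.
\end{equation}

\begin{rem}
In the notation of \cite{OSW}, we have $w^+_i=x^{(i)}_{\Ju^\triangledown}$ and $T^+_\Ju=T_\Ju$, while $\overline{w^-_i}=x^{(i)}_{\Ju^\vartriangle}$ and $\overline{T^-_\Ju}=T_\Ju^{-1}$. We have distributed the factor $(1-qt^{-1})^{|\Ju|}$ of that paper. One copy of $1-qt^{-1}$ is in $\gamma_n$. The others are in the last product of \eqref{CDef}, through $(1-qt^{-1})\,q^{-1}t\,T^\pm_\Ju(w_i^\pm)=(t-q)w^\pm_{i\mp1}$.
\end{rem}

\subsection{Factorization}
For $z\in X^{(p)}$ and $i\ne p$, let $R_{z,i}=R^\epsilon_{z,X^{(i)}}$, with $\epsilon=1$ if $i<p$ and $\epsilon=\tau$ if $i>p$. Set
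\begin{equation}\label{BDef}
B^\pm_z=q^{r-1-p}\,S_zR_{z,p\pm1}\,S_zR_{z,p\pm2}\cdots S_zR_{z,p\pm(r-1)}\,S_z .
\end{equation}
For $r=1$ this is just $S_z$. Given $\bz$, let $X'=X^{(p)}\setminus\{z_1,\dots,z_n\}$ and
\[
U_a=\prod_{x\in X'\cup\{z_1,\dots,z_{a-1}\}}(\tau z_a-x),\qquad V_a=\prod_{x\in X'\cup\{z_{a+1},\dots,z_n\}}(z_a-x).
\]

\begin{prop}\label{Factor}
We have
\begin{equation}\label{Factored}
D^\pm_{p,n}=\gamma_n\sum_\bz\frac1{V_1\cdots V_n}\,B^\pm_{z_1}\cdots B^\pm_{z_n}\,U_1\cdots U_n .
\end{equation}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{BExpand}
B_z^\pm=\sum_{\Ju\ni z}C^\pm_\Ju T^\pm_\Ju .
\end{equation}
Write $R^1_i=R^1_{z,X^{(i)}}$, and expand the word $S_zR^1_{p\pm1}\cdots S_zR^1_{p\pm(r-1)}S_z$ using \eqref{RDef}. A term of the expansion chooses, for each $i\ne p$, either the first summand of $R^1_i$ or one transposition $(z\;x)$ with $x\in X^{(i)}$. The chosen variables together with $z$ form a shift pattern $\Ju$.

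Move all the substitutions in this term to the right. By induction along the word, the product of the substitutions to the left of $R^1_i$ fixes $X^{(i)}$ and sends $z$ to $qw^\pm_{i\mp1}$. Once the choice made in $R^1_i$ is included, the product sends $z$ to $w_i^\pm$, and it sends the chosen variable, if there is one, to $qw^\pm_{i\mp1}$. The total substitution is therefore $T^\pm_\Ju$. The coefficient contributed by $R^1_i$ is that of \eqref{RDef} with $z$ replaced by $qw^\pm_{i\mp1}$. By \eqref{TwoEps} and $\tau q=t$, these coefficients multiply to $C^\pm_\Ju/\rho^\pm$.

The same induction shows that inserting $z$ immediately to the right of $R^1_i$ multiplies the term by $w^\pm_i$. Inserting it at the far left multiplies the term by $w^\pm_p$. Let $W$ be the consecutive subword formed by the $r-1-p$ factors $S_zR^1_i$ with $i>p$. For either sign, replacing $W$ by $z^{-1}Wz$ thus multiplies each term by $\rho^\pm$. Since $z^{-1}S_zz=qS_z$ and $z^{-1}R^1_iz=R_{z,i}$ for $i>p$, the resulting word is $B^\pm_z$. This proves \eqref{BExpand}.

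The numerator displayed in \eqref{DDef} is $T^\pm_\Ju(U_a)$. Hence the $a$-th factor of \eqref{DDef} equals $V_a^{-1}B^\pm_{z_a}U_a$. The only variable of color $p$ on which $B^\pm_{z_b}$ acts is $z_b$. So $B^\pm_{z_b}$ commutes with $V_a$ for $b<a$ and with $U_a$ for $b>a$, and \eqref{Factored} follows.
\end{proof}

\begin{cor}[Kernel identity]\label{KernelId}
The operators $D^\pm_{p,n}$ preserve $\Lambda^I_\Nd$ and its grading. Moreover,
\[
(D^+_{p,n})_x\,\Pi=(D^-_{p,n})_y\,\Pi,\qquad \big(\overline{D^-_{p,n}}\big)_x\,\Pi=\big(\overline{D^+_{p,n}}\big)_y\,\Pi .
\]
\end{cor}

\begin{proof}
Read \eqref{Factored} for the sign $+$ from right to left, starting at the basic arrangement. Multiplication by $U_1\cdots U_n$ is the split $\ms^+$ of color $p$ into the blocks $(z_n,\dots,z_1,X')$. Next, $B^+_{z_n}$ shifts $z_n$ from the front of color $p$ to the back of color $p-1$, crosses it to the front of color $p-1$, and so on, until $z_n$ arrives at the back of color $p$. After all $n$ trips, the blocks of color $p$ are $(X',z_n,\dots,z_1)$. Dividing by $V_1\cdots V_n$ and summing over $\bz$ is the merge $\mm^+$ of these blocks.

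For the sign $-$, multiplication by $U_1\cdots U_n$ is the split $\ms^-$ into $(X',z_1,\dots,z_n)$. Each $B^-_{z_a}$ carries the last singleton around the cycle in the opposite direction. The final step is the merge $\mm^-$ of $(z_1,\dots,z_n,X')$.

Thus both operators preserve $\Lambda^I_\Nd$, and they have degree zero by \eqref{DDef}. The two compositions pass through the same arrangements in opposite orders, with the same scalar factors and the same value of $\epsilon$ in each color. Corresponding steps are dual by Lemmas~\ref{Shift}, \ref{SplitMerge} and~\ref{Crossing}. So $D^+_{p,n}\sim D^-_{p,n}$ by \eqref{Reverse}, which is the first identity.

For the second, apply the bar involution to the first and use Lemma~\ref{Cauchy}. The operators commute with rescaling all the variables by $\tau$, so it remains only to exchange the names $x$ and $y$.
\end{proof}

\subsection{Eigenvalues}
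For $\la\in\Y_N$, put
\[
e_{p,n}(\la)=e_n\Bigg[\sum_{\substack{1\le b\le N\\ b-\la_b\equiv p+1}}q^{\la_b}t^{N-b}\Bigg].
\]
The sum runs over the rows $b\le N$ of color $p$.

\begin{prop}\label{Triangular}
For $\la\in\Y_N$ and either sign, $D^\pm_{p,n}s_\la\in e_{p,n}(\la)s_\la+\sum_{\nu<\la}\K s_\nu$.
\end{prop}

\begin{proof}
Adjoin $q^{1/r}$ and, for each variable $x$, a root $u_x$ with $u_x^r=x$. Let $S_z$ multiply $u_z$ by $q^{1/r}$, and let $(z\;x)$ exchange $u_z$ and $u_x$. Set
\[
\Gamma=\prod_{i\in I}\Bigg(\Delta(X^{(i)})\prod_{x\in X^{(i)}}u_x^{r-1-i}\Bigg),\qquad \delta=(N-1,\dots,1,0).
\]
A \emph{numbering} is a listing $u_1,\dots,u_N$ of all the $u_x$. It is \emph{adapted} to $\nu\in\Y_N$ if $u_b^r$ has the color of row $b$ of $\nu$ for every $b$.

By the bialternant formula \cite[(I.3.1)]{Mac} and Lemma~\ref{Abacus}(2), $\Gamma s_\nu$ is a combination of monomials whose exponents are rearrangements of $\nu+\delta$. In a numbering adapted to $\nu$, the monomial $u^{\nu+\delta}$ occurs with coefficient $\pm1$. Up to this sign, the coefficient of $s_\nu$ in any $f\in\Lambda^I_\Nd$ is therefore the coefficient of $u^{\nu+\delta}$ in $\Gamma f$.

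Call a function \emph{bounded} if, in every numbering, it is a rational function of the ratios $v_b=u_{b+1}/u_b$ which is regular at $v=0$. Its value there is its \emph{limit} in that numbering. Call it \emph{small} if all its limits are zero. Bounded functions form a ring, and small functions form an ideal in it. Both are stable under permuting and rescaling the $u_x$, and rescaling does not change limits. We need two examples:
\begin{itemize}
\item $(\tau z-x)/(z-x)$ is bounded, with limit $\tau$ if $u_z$ is listed before $u_x$, and $1$ otherwise;
\item $u_z^{r-k}u_x^k/(x-z)$ is small when $0<k<r$.
\end{itemize}

We now conjugate \eqref{Factored} by $\Gamma$. Write $\Gamma=\Delta(X^{(p)})\Gamma'$. Up to sign, $\Delta(X^{(p)})$ equals $\Delta(X')V_1\cdots V_n$, and $\Delta(X')$ commutes with every $B^\pm_{z_a}$. Hence
\begin{equation}\label{Conj}
\Gamma D^\pm_{p,n}\Gamma^{-1}=(-1)^{\binom n2}\gamma_n\sum_\bz\widehat B_{z_1}\cdots\widehat B_{z_n}\prod_{a<b}\frac{\tau z_b-z_a}{z_b-z_a}\ \prod_{a=1}^n\prod_{x\in X'}\frac{\tau z_a-x}{z_a-x},
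\end{equation}
where $\widehat B_z=\Gamma'B^\pm_z\Gamma'^{-1}$. We have $\Gamma'S_z\Gamma'^{-1}=q^{-(r-1-p)/r}S_z$, so the $r$ shifts in \eqref{BDef} cancel its prefactor. For $x\in X^{(i)}$ with $i\ne p$, we have
\[
\frac{\Gamma'}{(z\;x)\Gamma'}=\left(\frac{u_x}{u_z}\right)^{p-i}\prod_{x'\in X^{(i)}\setminus\{x\}}\frac{x-x'}{z-x'}.
\]
Together with \eqref{TwoEps}, this gives
\[
\Gamma'R_{z,i}\Gamma'^{-1}=\prod_{x\in X^{(i)}}\frac{\tau z-x}{z-x}+\sum_{x\in X^{(i)}}\frac{(\tau-1)u_z^{r-k}u_x^k}{x-z}\Bigg(\prod_{x'\in X^{(i)}\setminus\{x\}}\frac{\tau z-x'}{z-x'}\Bigg)(z\;x),
\]
where $k=p-i$ if $i<p$, and $k=r+p-i$ if $i>p$. In both cases $0<k<r$, so every transposition has a small coefficient. Expanding \eqref{Conj}, we obtain
\begin{equation}\label{Leading}
\Gamma D^\pm_{p,n}\Gamma^{-1}=\sum_{\substack{Z\subset X^{(p)}\\|Z|=n}}\Theta_Z\prod_{z\in Z}S_z^r+E .
\end{equation}
Here the first sum collects the terms with no transposition, and each $\Theta_Z$ is bounded. The operator $E$ is a sum of substitutions that permute and rescale the $u_x$, with small coefficients.

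Fix a numbering, and consider the limit of $\Theta_Z$. It contains a factor $\tau$ for every pair $z\in Z$, $x\notin Z$ with $u_z$ listed before $u_x$. The remaining factor comes from summing the product over $a<b$ in \eqref{Conj} over the orderings of $Z$. It equals
\[
(-1)^{\binom n2}\gamma_n\sum_{\sigma\in\mathfrak S_n}\tau^{\mathrm{inv}(\sigma)}=\prod_{k=1}^n\frac{1-\tau^{-1}}{1-\tau^{-k}}\cdot\frac{1-\tau^k}{1-\tau}=\tau^{\binom n2},
\]
which is one factor $\tau$ for each pair inside $Z$. So the limit of $\Theta_Z$ is $\prod_{b:\,u_b^r\in Z}\tau^{N-b}$.

Finally, apply \eqref{Leading} to $\Gamma s_\la$. In any numbering, a monomial whose exponent is a rearrangement of $\la+\delta$ equals $u^{\la+\delta}$ times a monomial in the $v_b$. Thus $\Gamma D^\pm_{p,n}s_\la$ is $u^{\la+\delta}$ times a power series in the $v_b$. Taking a numbering adapted to $\nu$, we see that $s_\nu$ can occur in $D^\pm_{p,n}s_\la$ only if $\nu\le\la$.

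Now take a numbering adapted to $\la$. Neither $E$ nor any monomial of $\Gamma s_\la$ other than $u^{\la+\delta}$ contributes to the constant term of the power series. Since $S_z^r$ multiplies $u_z$ by $q$, the coefficient of $s_\la$ is
\[
\sum_Z\ \prod_{b:\,u_b^r\in Z}\tau^{N-b}q^{\la_b+N-b}=\sum_Z\ \prod_{b:\,u_b^r\in Z}q^{\la_b}t^{N-b}=e_{p,n}(\la).\qedhere
\]
\end{proof}

\subsection{Eigenfunction equation}

\begin{thm}\label{Main}
Let $r\ge1$, $p\in I$ and $n\ge1$. Suppose that $\core(\la)$ is compatible with $\Nd$ and that $\ell(\la)\le N$. Then
\begin{align*}
D_{p,n}(X_\Nd;q,t)\,P_\la[X_\Nd;q,t]&=e_n\Bigg[\sum_{\substack{1\le b\le N\\ b-\la_b\equiv p+1}}q^{\la_b}t^{N-b}\Bigg]P_\la[X_\Nd;q,t],\\
D^*_{p,n}(X_\Nd;q,t)\,P_\la[X_\Nd;q,t]&=e_n\Bigg[\sum_{\substack{1\le b\le N\\ b-\la_b\equiv p+1}}q^{-\la_b}t^{-N+b}\Bigg]P_\la[X_\Nd;q,t].
\end{align*}
\end{thm}

\begin{proof}
In view of \eqref{OSWOps}, let $(D,D',e)$ be one of the triples
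\[
\big(D^+_{p,n},\,D^-_{p,n},\,e_{p,n}\big),\qquad\big(\overline{D^-_{p,n}},\,\overline{D^+_{p,n}},\,\overline{e_{p,n}}\big).
\]
The $s_\nu$ are fixed by the bar involution. So in both cases, Proposition~\ref{Triangular} says that $D$ and $D'$ are triangular on the $s_\nu$, with diagonal entries $e(\nu)$.

Write $D's_\nu=\sum_{\mu\le\nu}d_{\nu\mu}s_\mu$, with $\mu,\nu\in\Y_N$. Corollary~\ref{KernelId} gives $D_x\Pi=D'_y\Pi$. Expand $\Pi$ by Lemma~\ref{Cauchy} and compare the coefficients of $s_\mu[Y_\Nd]$. The result is
\begin{equation}\label{Upper}
D\tilde s_\mu=\sum_{\nu\ge\mu}d_{\nu\mu}\tilde s_\nu\qquad(\mu\in\Y_N).
\end{equation}

Let $F=(D-e(\la))P_\la[X_\Nd;q,t]$. By the first condition in \eqref{PDef} and the triangularity of $D$, the polynomial $F$ is a combination of the $s_\nu$ with $\nu<\la$. By the second condition and \eqref{Upper}, it is a combination of the $\tilde s_\nu$ with $\nu\ge\la$. Lemma~\ref{Transverse} gives $F=0$.
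\end{proof}

\begin{rem}
The argument does not rely on the existence theorem for wreath Macdonald functions \cite{BF,Wen}. In fact it shows that \eqref{PDef} has a solution. Choose $\Nd$ with every $N_i\ge|\quot(\la)|$, so that finitization is bijective in degree $|\quot(\la)|$. The operator $\sum_pD^+_{p,1}$ is triangular on the $s_\nu$, and by \eqref{Upper} it is triangular in the opposite direction on the $\tilde s_\nu$. In both bases its diagonal entries are the pairwise distinct elements $\sum_{b\le N}q^{\nu_b}t^{N-b}$. Its eigenvector for the entry indexed by $\la$, suitably scaled, therefore satisfies both conditions in \eqref{PDef}.
\end{rem}

\begin{ex}
Take $r=3$, the empty core, $\Nd=(1,1,1)$ and $p=2$. Write $x_i$ for the variable of color $i$, and let $z=x_2$. Then $s_{(3)}=x_0$, $s_{(2,1)}=x_1$ and $s_{(1,1,1)}=x_2$. The crossing $R^1_{z,\{x\}}$ sends $1\mapsto1$, $z\mapsto\tau z$ and $x\mapsto x+(1-\tau)z$. Hence $D_{2,1}=S_zR_{z,0}S_zR_{z,1}S_z$ acts by
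\[
x_0\mapsto x_0+(q-t)x_2,\qquad x_1\mapsto x_1+t(q-t)x_2,\qquad x_2\mapsto qt^2x_2 .
\]
Since $(3)$ is maximal, $P_{(3)}$ is proportional to
\[
(1-q^3)\tilde s_{(3)}=(1-q^2t)x_0+q(q-t)x_1+(q-t)x_2 .
\]
This polynomial is fixed by $D_{2,1}$, because $(1-q^2t)+qt(q-t)+qt^2=1$. The theorem predicts the same eigenvalue: the only row of color $2$ in $(3,0,0)$ is $b=3$, and it contributes $q^0t^0=1$.
\end{ex}

\end{document}
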